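\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,hyperref}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\HR}{H\!R}
\newcommand{\Ch}{\mathsf{Ch}_R}
\newcommand{\ChI}{\mathsf{Ch}_R^{\mathcal{I}}}
\newcommand{\Sp}{\mathsf{Sp}^{\Sigma}}
\newcommand{\CHR}{C(\HR\text{-mod})}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\colim}{colim}
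\DeclareMathOperator{\hocolim}{hocolim}

\begin{document}
\title{A direct comparison of commutative $\HR$-algebras and $E_\infty$ chain algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Richter and Shipley proved that, for every commutative ring $R$,
commutative $\HR$-algebra spectra are Quillen equivalent to
$E_\infty$-monoids in unbounded chain complexes over $R$. We give a
short proof, with a chain of two Quillen equivalences. It rests on an
explicit lax symmetric monoidal right adjoint from chain complexes to
symmetric spectra. Neither the comparison of $\HR$-modules with chain
complexes nor a rectification theorem is needed as input. The same
functor yields a single Quillen equivalence between commutative
$\HR$-algebras and commutative monoids in diagrams of chain complexes
indexed by finite sets and injections.
\end{abstract}
\maketitle

\section{Introduction}

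Fix a commutative ring $R$ with Eilenberg-Mac\,Lane spectrum $\HR$.
Shipley \cite{S07} identified the homotopy theory of $\HR$-algebra
spectra with that of differential graded $R$-algebras. The commutative
counterpart is due to Richter and Shipley \cite{RS}: a chain of Quillen
equivalences connects commutative $\HR$-algebra spectra, $\CHR$, with
$E_\infty$-monoids in unbounded chain complexes, $E_\infty\Ch$. The
purpose of this paper is to give a simpler proof of their theorem.

Cochains illustrate both the problem and its solution. In the Dold-Kan
model of the Eilenberg-Mac\,Lane space $K(R,n)$, a $k$-simplex is an
$n$-cocycle on $\Delta^k$. Such cocycles are multiplied by the cup
product, which is not commutative. Suppose that we use cellular
$n$-cocycles on the $n$-fold product $(\Delta^k)^n$ instead. These are
multiplied by the cross product, which is commutative up to a
permutation of the factors. That is exactly the kind of commutativity
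that a symmetric spectrum asks for.

Accordingly, we assign to a chain complex $Y$ the symmetric spectrum
$UY$ whose $n$th level is
\[
[k] \longmapsto \Ch\bigl((N(\Delta^k)\otimes R[-1])^{\otimes n},\,Y\bigr),
\]
where $N$ denotes normalized chains. The functor $U$ is a lax symmetric
monoidal right adjoint by inspection. Given an $E_\infty$-operad $\cO$
in $\Ch$, we form the operad $\cP(r)=\HR\times_{UR}U\cO(r)$ in
symmetric spectra, and we prove in Theorem \ref{thm:main} that there
are Quillen equivalences
\[
\xymatrix@C=4pc{
{\CHR} \ar@<-0.5ex>[r]_-{q^*} &
{\cP(\Sp)} \ar@<-0.5ex>[l]_-{q_!} \ar@<0.5ex>[r]^-{\cL} &
{E_\infty\Ch.} \ar@<0.5ex>[l]^-{U}
}
\]
Here $q$ is the projection to $\HR$. One argument handles both
adjunctions: we check that the unit is an equivalence on free algebras,
and we filter a cell algebra so that the associated graded algebra is
free.

The other two comparisons of \cite{RS} each become a single Quillen
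equivalence. They relate $\CHR$ to commutative differential graded
algebras if $R$ contains $\mathbb{Q}$ (Corollary \ref{cor:rat}), and to
commutative $\cI$-chain complexes for every $R$ (Theorem \ref{thm:I}).

At the level of homotopy categories the comparison goes back to Mandell
\cite[7.11]{Ma}. The chain in \cite{RS} has five steps. It passes
through symmetric spectra in simplicial modules, in non-negatively
graded complexes and in unbounded complexes. Its verification uses the
module equivalences of \cite{S07}, the flat model structure of
\cite{S04}, Richter's Dold-Kan theorem for commutative monoids in
symmetric sequences \cite[6.5]{R}, and the rectification theorem of
Pavlov and Scholbach \cite{PS2}. White and Yau \cite{WY} recover the
result from Shipley's chain by a general theorem on lifting Quillen
equivalences to algebras; see also \cite[\S 8]{PS1}, and \cite{Wi} for
the rational case. One can also start from Lurie's symmetric monoidal
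equivalence of $\infty$-categories of modules \cite[7.1.2.13]{Lu},
compare strict and $\infty$-categorical algebras on both sides
\cite{Hi2,PS1}, and return to model categories using \cite{D2}. All of
these routes combine a theorem about modules with further comparison
theorems about algebras. We use none of these results. Our inputs are
basic properties of symmetric spectra and the existence of the model
structures.

The closest precedent for $U$ that we know is in work of Laures and
McClure. They build the $n$th space of a symmetric Quinn spectrum from
$n$-fold products of simplices, and chain complexes are among their
examples \cite[\S 3 and Definition 17.2]{LM}. Their spaces are
realizations of multisemisimplicial sets. We keep the degeneracies and
take the diagonal, which makes $U$ a right adjoint; we have not found
this adjunction, or its use for the comparison, in the literature. Two
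further ingredients are borrowed. The freeness of symmetric group
actions in positive levels is Smith's observation, as used in
\cite[15.5]{MMSS}. Filtering a cell algebra to make it free is a
familiar device, see for instance \cite{Hi1,GKR}.

Section \ref{sec:background} lists the facts that we quote. We
construct $U$ in section \ref{sec:U} and treat free algebras in section
\ref{sec:free}. The filtration argument and the main theorem are in
section \ref{sec:main}. Section \ref{sec:I} deals with $\cI$-chain
complexes.

\section{Background} \label{sec:background}

Unbounded chain complexes over a ring carry the projective model
structure \cite[\S 2.3]{Ho}, with quasi-isomorphisms as weak
equivalences and surjections as fibrations. The cofibrations are the
injections with cofibrant cokernel, and they are degreewise split. A
quasi-isomorphism between cofibrant complexes is a chain homotopy
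equivalence. We write $R[m]$ for $R$ placed in degree $m$.

Let $\Sp$ be the category of symmetric spectra of pointed simplicial
sets \cite{HSS}. Its objects are the modules over the sphere spectrum
$\bS$ with respect to the product $\odot$ of symmetric sequences. We
write $F_n$ for the left adjoint of evaluation at level $n$, and
$\pi_jX=\colim_n\pi_{j+n}X_n$. The canonical map
$\lambda\colon F_1S^1\ra\bS$ is a stable equivalence.

We use the positive stable model structure on $\Sp$, see
\cite[\S 14]{MMSS} and \cite[\S 3]{S04}. Its weak equivalences are the
stable equivalences, and its cofibrations are generated by the maps
$F_n\partial\Delta^m_+\ra F_n\Delta^m_+$ with $n\geq1$. Thus the
acyclic fibrations are the maps that are acyclic Kan fibrations in
positive levels. The fibrant objects are the positive $\Omega$-spectra.
A map between them is a fibration, or a weak equivalence, if and only
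if it is one in every positive level. Allowing $n=0$ gives the
\emph{absolute} cofibrations.

The following facts are standard, see \cite[\S\S 3, 5]{HSS} and
\cite[\S\S 7, 8]{MMSS}; for the last one see \cite[2.2.1]{SS}.

\begin{enumerate}
\item[(F1)] Every $\pi_*$-isomorphism is a stable equivalence. Stable
equivalences are closed under wedges, colimits along sequences of
monomorphisms, and homotopy orbits $Z_{hG}=EG_+\wedge_GZ$. For a map of
pairs $(X,X')\ra(Z,Z')$, if two of $X'\ra Z'$, $X\ra Z$ and
$X/X'\ra Z/Z'$ are stable equivalences, then so is the third.
\item[(F2)] The functor $\pi_*$ takes wedges to sums. If $X\ra X''$ is
a Kan fibration in positive levels, with fiber $X'$, then
$X/X'\ra X''$ is a $\pi_*$-isomorphism.
\item[(F3)] Smashing with an absolutely cofibrant spectrum preserves
stable equivalences. Smashing with an arbitrary spectrum takes
cofibrations to monomorphisms and preserves stable equivalences between
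absolutely cofibrant spectra.
\item[(F4)] Call a class of cofibrant objects \emph{localizing} if it
is closed under weak equivalences and coproducts and has the
two-out-of-three property for cofibration sequences
$X'\ra X\ra X/X'$. A localizing class in $\Sp$ that contains $F_1S^1$
contains all cofibrant spectra. A localizing class of complexes over a
ring $\Lambda$ that contains $\Lambda$ contains all cofibrant
complexes.
\end{enumerate}

For an operad $\cO$ in a symmetric monoidal model category $\cM$, let
$\cO(\cM)$ denote its category of algebras. The operad is
\emph{admissible} if $\cO(\cM)$ has the right-induced model structure,
in which fibrations and weak equivalences are created in $\cM$. Every
operad in $\Sp$ is admissible \cite[Theorem 1.1]{Ha}.

An operad $\cO$ in $\Ch$ is \emph{$\Sigma$-cofibrant} if each $\cO(r)$
is a cofibrant complex of $R[\Sigma_r]$-modules. By an
\emph{$E_\infty$-operad} we mean an admissible $\Sigma$-cofibrant
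operad $\cO$ with a map $\varepsilon\colon\cO\ra\Com$ to the
commutative operad that is a quasi-isomorphism in each arity. We then
write $E_\infty\Ch=\cO(\Ch)$. Cofibrant operads in $\Ch$ are admissible
and $\Sigma$-cofibrant \cite[\S\S 3, 4]{Sp}, so this includes the
operads used in \cite[\S 8]{RS}.

Finally, suppose that a right Quillen functor preserves and detects all
weak equivalences. Then it is part of a Quillen equivalence as soon as
the unit is a weak equivalence on cofibrant objects \cite[1.3.16]{Ho}.

\section{A symmetric monoidal Dold-Kan functor} \label{sec:U}

Let $N$ and $\tilde N$ denote normalized and reduced normalized chains
with coefficients in $R$. The complexes $T_k=N(\Delta^k)\otimes R[-1]$
form a cosimplicial object in $\Ch$.

\begin{defn}
For $Y\in\Ch$ and $n\geq0$, let $U_nY$ be the simplicial $R$-module
\[ (U_nY)_k=\Ch(T_k^{\otimes n},Y), \]
pointed at zero. The group $\Sigma_n$ acts through the symmetry of the
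tensor product on $T_k^{\otimes n}$. We denote the resulting symmetric
sequence by $UY$.
\end{defn}

Tensoring chain maps defines bilinear,
$\Sigma_m\times\Sigma_n$-equivariant pairings
\[
\mu\colon U_mY\wedge U_nY'\ra U_{m+n}(Y\otimes Y'),\qquad
\mu(f,g)=f\otimes g .
\]
They are associative, with unit $\id_R\in U_0R$. The twist $\tau$ of
$\Ch$ satisfies $\tau\circ(f\otimes g)=(g\otimes f)\circ\tau$, and the
$\tau$ on the right is the action of the block permutation in
$\Sigma_{m+n}$. So $U$ is a lax symmetric monoidal functor to symmetric
sequences. In particular, $UR$ is a commutative monoid, every $UY$ is a
$UR$-module, and $\mu$ is $UR$-bilinear.

As a functor to pointed simplicial sets, $U_n$ has a left adjoint
$L_n$, determined by $L_n\Delta^k_+=T_k^{\otimes n}$. For $n=1$ we have
$L_1K=\tilde N(K)\otimes R[-1]$. Fix an isomorphism
$\iota\colon L_1S^1\cong R$. By the classical Dold-Kan correspondence,
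its adjoint $S^1\ra U_1R$ extends to an isomorphism
$\tilde R(S^1)\cong U_1R$ from the reduced free simplicial module. Now
$\HR_n=\tilde R(S^1)^{\otimes n}$, that is, $\HR$ is the free
commutative monoid in symmetric sequences of simplicial $R$-modules on
$\tilde R(S^1)$ in level one. We obtain maps of commutative monoids
\[ \bS\longrightarrow\HR\overset{h}{\longrightarrow}UR . \]
Restricting scalars makes $U\colon\Ch\ra\Sp$ a lax symmetric monoidal
functor. It preserves limits, and it preserves filtered colimits
because $T_k^{\otimes n}$ is finitely presented. Hence it has a left
adjoint $L$. By construction
\begin{equation} \label{eq:L}
LF_n=L_n,\qquad L\bS=R,\qquad L\lambda=\iota .
\end{equation}

\begin{lem} \label{lem:level}
For $n\geq1$ the pair $(L_n,U_n)$ is a Quillen adjunction.
\end{lem}

\begin{proof}
A functor from simplicial sets to a model category that preserves
colimits and cofibrations is left Quillen if it takes each
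$\Delta^k\ra\Delta^0$ to a weak equivalence \cite[3.6.8]{Ho}. We apply
this to $K\mapsto L_n(K_+)$. The map
$T_k^{\otimes n}\ra T_0^{\otimes n}$ is a tensor power of a chain
homotopy equivalence, so it remains to consider cofibrations.

The complex $T_k^{\otimes n}$ has a basis indexed by the tuples
$(\sigma_1,\ldots,\sigma_n)$ of non-empty subsets of $[k]$. Such a
tuple comes from the face spanned by $\sigma\subseteq[k]$ precisely
when $\sigma$ contains $\sigma_1\cup\dots\cup\sigma_n$, and this union
is non-empty because $n\geq1$. As $\partial\Delta^k$ is the colimit of
the proper faces, $L_n\partial\Delta^k_+$ is free on the tuples whose
union is not $[k]$. Thus $L_n\partial\Delta^k_+\ra L_n\Delta^k_+$ is
injective and its cokernel is a bounded complex of free modules, so it
is a cofibration.
\end{proof}

\begin{prop} \label{prop:U}
\begin{enumerate}
\item[]
\item Each $UY$ is a positive $\Omega$-spectrum, and
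$\pi_*UY\cong H_*Y$ naturally in $Y$. The functor $U$ is right Quillen,
and it preserves and detects weak equivalences.
\item The map $h\colon\HR\ra UR$ is a stable equivalence.
\item The maps $\bigvee_iUY_i\ra U(\bigoplus_iY_i)$ and, for a
subcomplex $Y'\subseteq Y$, $UY/UY'\ra U(Y/Y')$ are stable
equivalences.
\end{enumerate}
\end{prop}

\begin{proof}
Let $n\geq1$. The pairing $\mu$ corresponds under adjunction to a
natural map
\[ \delta\colon L_{n+1}(K\wedge K')\ra L_nK\otimes L_1K' , \]
which is an isomorphism for $K=K'=S^0$. Both sides are left Quillen in
each variable. Induction over skeleta, first of $K$ and then of $K'$,
shows that $\delta$ is always a quasi-isomorphism. Take $K'=S^1$. On
homotopy classes of maps out of $K$, the adjoint structure map
$U_nY\ra\Omega U_{n+1}Y$ induces the bijection
\[ \delta^*\colon[L_nK,Y]\ra[L_{n+1}(K\wedge S^1),Y] . \]
Hence $UY$ is a positive $\Omega$-spectrum. Since $L_n$ is left Quillen
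and $L_nS^0=R[-n]$, we have
$\pi_iU_nY\cong[R[i-n],Y]=H_{i-n}Y$. The rest of (1) follows from Lemma
\ref{lem:level} and the description of fibrations and weak equivalences
between positive $\Omega$-spectra.

The source and target of $h$ are positive $\Omega$-spectra with
homotopy concentrated in degree zero, and $h$ is an isomorphism in
level one. This gives (2). Part (3) follows from (1) and (F2), because
$UY\ra U(Y/Y')$ is a Kan fibration in positive levels with fiber $UY'$.
\end{proof}

\section{Comparison of free algebras} \label{sec:free}

A free algebra is made from smash powers and orbits. We compare these
with their algebraic counterparts in turn.

\begin{lem} \label{lem:proj}
For every complex $Y$ and every cofibrant spectrum $X$, the composite
\[ p\colon UY\wedge X\ra UY\wedge ULX\overset{\mu}{\ra}U(Y\otimes LX) \]
is a stable equivalence.
\end{lem}

\begin{proof}
Fix $Y$. The functor $L$ takes stable equivalences between cofibrant
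spectra to chain homotopy equivalences, and cofibration sequences to
degreewise split exact sequences. Both are preserved by $Y\otimes-$. So
by (F1), (F3) and Proposition \ref{prop:U}, the cofibrant $X$ for which
$p$ is a stable equivalence form a localizing class. For $X=\bS$ the
map $p$ is an isomorphism. Since $UY\wedge\lambda$ is a stable
equivalence by (F3) and $L\lambda$ is an isomorphism by \eqref{eq:L},
the class contains $F_1S^1$. Now apply (F4).
\end{proof}

\begin{lem} \label{lem:orbits}
Let $G$ be a finite group and $W$ a cofibrant complex of
$R[G]$-modules, with coinvariants $W/G$. Then the canonical map
$(UW)_{hG}\ra U(W/G)$ is a stable equivalence.
\end{lem}

\begin{proof}
Coinvariants preserve sums, chain homotopy equivalences and degreewise
split exact sequences, so the $W$ in question again form a localizing
class. For $W=R[G]$, the equivariant map $G_+\wedge UR\ra UW$ is a
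stable equivalence by Proposition \ref{prop:U}(3). It identifies our
map with the projection $EG_+\wedge UR\ra UR$, which is a level
equivalence. Now apply (F4).
\end{proof}

\begin{lem} \label{lem:freeaction}
Let $X=\bigvee_eF_{n_e}K_e$ with all $n_e\geq1$, and let $Z$ be a
spectrum with an action of $\Sigma_r$. Then
$(Z\wedge X^{\wedge r})_{h\Sigma_r}\ra Z\wedge_{\Sigma_r}X^{\wedge r}$
is a level equivalence.
\end{lem}

\begin{proof}
We have $X=V\odot\bS$ for a symmetric sequence $V$ with $V_0=*$, so
$Z\wedge X^{\wedge r}=Z\odot V^{\odot r}$. In level $n$ this is a wedge
indexed by the decompositions $\{1,\ldots,n\}=J_0\sqcup\dots\sqcup J_r$
in which $J_1,\ldots,J_r$ are non-empty. The group $\Sigma_r$ permutes
these decompositions freely. Hence it acts freely away from the
basepoint.
\end{proof}

From now on we treat two cases at once.
\begin{enumerate}
\item[(A)] $\cM=\Ch$, the pair $(L,U)$ is the one constructed above,
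and $\cO$ is an admissible $\Sigma$-cofibrant operad in $\Ch$.
\item[(B)] $\cM=\Sp$, both $L$ and $U$ stand for the identity, and
$\cO$ is any operad in $\Sp$.
\end{enumerate}
Proposition \ref{prop:U}(3) holds trivially in case (B). In either case
$U\cO$ is an operad in $\Sp$. Suppose that $\phi\colon\cP\ra U\cO$ is a
map of operads that is a stable equivalence in each arity. Through
$\mu$ and $\phi$, the functor $U$ takes $\cO$-algebras to
$\cP$-algebras. Let $\bP$ and $\bO$ denote the free algebra functors,
and let
\[ \theta\colon\bP X\ra U(\bO LX) \]
be the map of $\cP$-algebras that extends $X\ra ULX\ra U(\bO LX)$.

\begin{prop} \label{prop:free}
If $X=\bigvee_eF_{n_e}K_e$ with all $n_e\geq1$, then $\theta$ is a
stable equivalence.
\end{prop}

\begin{proof}
By Proposition \ref{prop:U}(3) we may consider one arity $r$ at a time.
In case (B) the claim follows from (F3), (F1) and Lemma
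\ref{lem:freeaction}. In case (A) put
$W=\cO(r)\otimes(LX)^{\otimes r}$, with the diagonal action. This
complex is cofibrant over $R[\Sigma_r]$, because $\cO(r)$ is and
because the right adjoint $\mathrm{Hom}_R((LX)^{\otimes r},-)$
preserves acyclic fibrations. The arity $r$ part of $\theta$ is the
bottom map in the commutative square
\[
\xymatrix{
{(\cP(r)\wedge X^{\wedge r})_{h\Sigma_r}} \ar[r] \ar[d] &
{(UW)_{h\Sigma_r}} \ar[d] \\
{\cP(r)\wedge_{\Sigma_r}X^{\wedge r}} \ar[r] & {U(W/\Sigma_r).}
}
\]
The top map comes from the map $\cP(r)\wedge X^{\wedge r}\ra UW$ given
by $\phi$ followed by $r$ applications of $p$. It is equivariant since
$\mu$ is symmetric, and it is a stable equivalence by Lemma
\ref{lem:proj} and (F3). The vertical maps are stable equivalences by
Lemmas \ref{lem:freeaction} and \ref{lem:orbits}.
\end{proof}

\section{Quillen equivalence between commutative $\HR$-algebras and
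$E_\infty$-monoids} \label{sec:main}

The functor $U\colon\cO(\cM)\ra\cP(\Sp)$ preserves limits and filtered
colimits, and both categories are locally presentable. So it has a left
adjoint $\cL$. Comparing right adjoints gives $\cL\bP\cong\bO L$.

\begin{thm} \label{thm:general}
In both cases \textup{(A)} and \textup{(B)}, if
$\phi\colon\cP\ra U\cO$ is a stable equivalence in each arity, then
\[
\xymatrix{ {\cL\colon\cP(\Sp)} \ar@<0.5ex>[r] &
{\cO(\cM):\!U} \ar@<0.5ex>[l] }
\]
is a Quillen equivalence.
\end{thm}

Case (B) is Harper's rectification theorem \cite[Theorem 1.4]{Ha},
which the following proof covers at no extra cost.

\begin{proof}
The functor $U$ is right Quillen and it preserves and detects weak
equivalences. We have to show that the unit $\eta\colon A\ra UB$, where
$B=\cL A$, is a stable equivalence for cofibrant $A$. By the small
object argument and passage to retracts, we may assume that $A$ is the
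colimit of a sequence $A^{(0)}\ra A^{(1)}\ra\cdots$, where $A^{(0)}$ is
the initial algebra and $A^{(j+1)}$ is obtained from $A^{(j)}$ by
attaching a set of cells. Here a cell $e$ is attached by a pushout
along $\bP S_e\ra\bP D_e$, where $S_e\ra D_e$ is a generating
cofibration $F_n\partial\Delta^m_+\ra F_n\Delta^m_+$, $n\geq1$. Then
$B$ is built in the same way, in stages $B^{(j)}$, from the cells
$\bO LS_e\ra\bO LD_e$. The characteristic map $LD_e\ra B$ is adjoint to
$D_e\ra A\ra UB$. Put
\[ X_e=D_e/S_e,\qquad X=\textstyle\bigvee_eX_e . \]

\emph{Step 1: underlying algebras.}
Smash products and colimits of spectra, and hence colimits of algebras,
are formed separately in each simplicial degree. If we forget the
simplicial operators, then $D_e=S_e\vee X_e$, so attaching $e$ amounts
to taking the coproduct with $\bP X_e$. Thus $A=\bP X$, apart from the
simplicial operators. In the same way $B=\bO LX$, apart from the
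simplicial operators in case (B) and apart from the differential in
case (A). In the latter case we choose splittings
$LD_e\cong LS_e\oplus LX_e$ of graded modules.

\emph{Step 2: weights.}
Suppose that each cell $e$ is given an integer weight $w(e)\geq1$. Give
the summand $\cP(r)\wedge X_{e_1}\wedge\dots\wedge X_{e_r}$ the weight
$w(e_1)+\dots+w(e_r)$. This splits $\bP X$ as a wedge of spectra
$(\bP X)^w$ for $w\geq0$. Likewise $\bO LX$ splits into summands
$(\bO LX)^w$. Using Step 1, let $A_{\leq w}\subseteq A$ and
$B_{\leq w}\subseteq B$ consist of the summands of weight at most $w$.
We claim that the weights can be chosen so that
\begin{enumerate}
\item[(i)] the attaching maps $S_e\ra A$ and $LS_e\ra B$ land in weight
less than $w(e)$;
\item[(ii)] $A_{\leq w}$ and $B_{\leq w}$ are subobjects in $\Sp$ and
$\cM$, and in these categories
\[
A_{\leq w}/A_{\leq w-1}=(\bP X)^w,\qquad
B_{\leq w}/B_{\leq w-1}=(\bO LX)^w .
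\]
\end{enumerate}
This is clear for $A^{(0)}$ and $B^{(0)}$, which have weight zero.
Suppose that it has been arranged for $A^{(j)}$ and $B^{(j)}$, and let
$e$ be a cell of the next stage. As $S_e$ and $LS_e$ are finitely
presented, the attaching maps factor through a finite filtration stage.
So we can choose $w(e)$ to satisfy (i).

By (i), a simplicial operator of $A^{(j+1)}$ acts on a simplex of a
generating summand $X_e$ as it does in $X_e$, except that it may give a
simplex of weight less than $w(e)$ in place of the basepoint.
Similarly, the differential of $B^{(j+1)}$ agrees on $LX_e$ with that
of $LX_e$, up to terms of lower weight. Operad operations add weights,
commute with simplicial operators and satisfy the Leibniz rule. This
gives (ii) for stage $j+1$. The claim follows by induction and passage
to the union.

\emph{Step 3: the unit.}
The characteristic map $LD_e\ra B$ lands in $B_{\leq w(e)}$, and modulo
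lower weight it is the projection $LD_e\ra LX_e$. So $\eta$ sends the
simplices of $X_e$ to $U(B_{\leq w(e)})$, and on them it agrees with
$\theta$ modulo lower weight. Both $\eta$ and $\theta$ are maps of
$\cP$-algebras, and in their targets $\cP$ acts through the operations
of $\cO$, which add weights. Therefore
$\eta(A_{\leq w})\subseteq U(B_{\leq w})$ for all $w$, and the
composite
\[
A_{\leq w}/A_{\leq w-1}\longrightarrow
U(B_{\leq w})/U(B_{\leq w-1})\longrightarrow
U(B_{\leq w}/B_{\leq w-1})
\]
is the restriction $(\bP X)^w\ra U((\bO LX)^w)$ of $\theta$. This is a
retract of $\theta$, so it is a stable equivalence by Proposition
\ref{prop:free}. The second map is one by Proposition \ref{prop:U}(3),
and hence so is the first. By (F1) and induction on $w$, each map
$A_{\leq w}\ra U(B_{\leq w})$ is a stable equivalence. Since $U$
preserves filtered colimits, the union of these maps is $\eta$, which
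is therefore a stable equivalence by (F1).
\end{proof}

For a commutative ring spectrum $E$, let $\cC_E$ be the operad in $\Sp$
with $\cC_E(r)=E$ for all $r\geq0$, with trivial symmetric group
actions and with composition given by multiplication. Its monad is
$X\mapsto E\wedge\bigvee_rX^{\wedge r}/\Sigma_r$, so its algebras are
the commutative $E$-algebras. In particular $\cC_{\HR}(\Sp)=\CHR$ as
model categories. Note also that $U\Com=\cC_{UR}$.

\begin{thm}[Richter-Shipley] \label{thm:main}
For every commutative ring $R$ and every $E_\infty$-operad $\cO$ in
$\Ch$, the model categories $\CHR$ and $E_\infty\Ch=\cO(\Ch)$ are
connected by a chain of two Quillen equivalences.
\end{thm}

\begin{proof}
Define $\cP$ by the pullback of operads
\begin{equation} \label{eq:P}
\vcenter{\xymatrix{
{\cP} \ar[r]^-{\phi} \ar[d]_{q} & {U\cO} \ar[d]^{U\varepsilon} \\
{\cC_{\HR}} \ar[r]^-{h} & {\cC_{UR},}
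}}
\end{equation}
which is formed in each arity separately. The quasi-isomorphism
$\varepsilon\colon\cO(r)\ra R$ is surjective, because $R$ has zero
differential. So in each arity $U\varepsilon$ is an acyclic fibration,
and so is its base change $q$. As $h$ is a stable equivalence, $\phi$
is one as well. Apply case (B) of Theorem \ref{thm:general} to $q$, and
case (A) to $\phi$.
\end{proof}

\begin{cor} \label{cor:rat}
If $R$ contains $\mathbb{Q}$, then $U$ is the right adjoint of a
Quillen equivalence between commutative $\HR$-algebra spectra and
commutative differential graded $R$-algebras.
\end{cor}

\begin{proof}
The operad $\Com$ is now $\Sigma$-cofibrant, and it is admissible
\cite[\S 4]{Hi1}. Apply Theorem \ref{thm:general} to
$h\colon\cC_{\HR}\ra U\Com$.
\end{proof}

\begin{rem}
The comparisons of \cite{S07} also become single Quillen equivalences.
For modules, regard $h$ as a map of operads concentrated in arity one.
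For associative algebras, use the maps
$\HR\wedge\Sigma_{r+}\ra U(R[\Sigma_r])$.
\end{rem}

\section{Commutative $\HR$-algebras and $\cI$-chain complexes}
\label{sec:I}

Let $\cI$ be the category of the sets $\mathbf{n}=\{1,\ldots,n\}$,
$n\geq0$, and injections. The diagram category $\ChI$ is symmetric
monoidal under the convolution product $\boxtimes$. Let $F_n^\cI$ be
left adjoint to evaluation at $\mathbf{n}$. The constant diagram
functor $c$ and its left adjoint $\colim_\cI$ are strong symmetric
monoidal.

We use the positive model structure on $\ChI$, see \cite{PS2} and
\cite[\S 4]{RSa}. Its weak equivalences are the maps that induce
quasi-isomorphisms on $\hocolim_\cI$. Its generating cofibrations are
obtained from those of $\Ch$ by applying $F^\cI_n$ for $n\geq1$. A
diagram $Y$ is fibrant if and only if
$Y(\mathbf{n})\ra Y(\mathbf{n+1})$ is a quasi-isomorphism for all
$n\geq1$, and the fibrations between fibrant diagrams are the maps that
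are surjective in positive levels. Every operad in $\ChI$ is admissible
\cite{PS2}. We write $C(\ChI)$ for the category of commutative monoids.

Define $(U^\cI Y)_n=U_n(Y(\mathbf{n}))$, with the diagonal action of
$\Sigma_n$. The pairings $\mu$ and the canonical maps
$Y(\mathbf{m})\otimes Y'(\mathbf{n})\ra(Y\boxtimes Y')(\mathbf{m+n})$
make $U^\cI\colon\ChI\ra\Sp$ a lax symmetric monoidal right adjoint,
just as in section \ref{sec:U}, and $U^\cI c=U$. By Lemma
\ref{lem:level} and Proposition \ref{prop:U}(1), $U^\cI$ preserves
acyclic fibrations, fibrant objects, and fibrations between fibrant
objects. A right adjoint with these properties is right Quillen
\cite[A.2]{D1}. The same criterion applies to $c$.

\begin{lem} \label{lem:I}
For an $E_\infty$-operad $\cO$ in $\Ch$, both functors
\[
\cO(\Ch)\overset{c}{\longrightarrow}\cO(\ChI)
\overset{\varepsilon^*}{\longleftarrow}C(\ChI)
\]
are right adjoints of Quillen equivalences.
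\end{lem}

\begin{proof}
Both are right Quillen, and both preserve and detect weak equivalences;
for $c$ this holds because $\cI$ has an initial object. Their left
adjoints are $\colim_\cI$ and the extension functor $\varepsilon_!$.
Let $A$ be a cell algebra in $\cO(\ChI)$, and let
$X=\bigoplus_eF^\cI_{n_e}R[m_e]$, with $n_e\geq1$, be the sum of the
cofibers of its cells. Assign weights as in the proof of Theorem
\ref{thm:general}. This filters $A$ and $\varepsilon_!A$, and on
associated graded objects the unit $A\ra\varepsilon^*\varepsilon_!A$ is
the sum of the maps
\[
\varepsilon\otimes\id\colon
\cO(r)\otimes_{\Sigma_r}X^{\boxtimes r}\ra
R\otimes_{\Sigma_r}X^{\boxtimes r} .
\]
Each complex $X^{\boxtimes r}(\mathbf{n})$ has zero differential. It
has a basis indexed by $r$-tuples of cells $e_i$ together with
injections $\mathbf{n}_{e_i}\ra\mathbf{n}$ with disjoint images. These
images are non-empty, so $X^{\boxtimes r}(\mathbf{n})$ is free over
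$R[\Sigma_r]$. Hence the displayed maps are level quasi-isomorphisms,
and so is the unit.

Next, $X^{\boxtimes r}$ is cofibrant in the projective level model
structure on $\ChI$. Since $\cO$ is $\Sigma$-cofibrant, the same holds
for $\cO(r)\otimes_{\Sigma_r}X^{\boxtimes r}$. Thus the filtration
quotients of $A$ are projectively cofibrant, and so is $A$. It follows
that $\hocolim_\cI A\ra\colim_\cI A$ is a quasi-isomorphism, which says
that the unit $A\ra c\colim_\cI A$ is a weak equivalence.
\end{proof}

\begin{thm} \label{thm:I}
For every commutative ring $R$, the functor
$U^\cI\colon C(\ChI)\ra\CHR$ is the right adjoint of a Quillen
equivalence.
\end{thm}

\begin{proof}
Choose an $E_\infty$-operad $\cO$. The square \eqref{eq:P} gives a
commutative diagram of right Quillen functors
\[
\xymatrix{
 & {C(\ChI)} \ar[r]^-{U^\cI} \ar[d]_{\varepsilon^*} &
{\CHR} \ar[d]^{q^*} \\
{\cO(\Ch)} \ar[r]^-{c} & {\cO(\ChI)} \ar[r]^-{U^\cI} & {\cP(\Sp).}
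}
\]
The bottom composite is $U$. It and $q^*$ are the two Quillen
equivalences of Theorem \ref{thm:main}. By Lemma \ref{lem:I} and the
two-out-of-three property \cite[1.3.15]{Ho}, first the lower and then
the upper functor $U^\cI$ is a Quillen equivalence.
\end{proof}

\end{document}
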